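\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Search and Word of Mouth with Any Number of Firms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consumers either pay to search for prices or wait for quotes from their friends. Atayev and Janssen showed for duopoly that trade is possible if and only if the search cost is below a threshold, and that prices approach the monopoly level as this cost vanishes. We prove both statements for any number of firms and make them sharp. We find the best upper bound on the threshold over all networks and market sizes, and the best linear bounds on the distance of prices from the monopoly price. If the mean number of friends is finite, a small search cost gives exactly two equilibria with trade, of which one is stable. Neither condition can be dropped. In a stable equilibrium, costlier search lowers prices whenever at least three quarters of consumers search, and this constant is optimal. When search is cheap, entry lowers the expected price.

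\bigskip
\noindent\textbf{JEL Classification}: D43, D83, D85

\noindent\textbf{Keywords}: Sequential Search; Word of Mouth; Oligopoly; Price Dispersion.
\end{abstract}

\section{Introduction}

A market in which every price quote is costly may fail to open. A firm that knows its visitors will not compare prices can take their whole surplus, so nobody pays for the first visit (\citealp{diamond}). Conversation offers a way out. A consumer who stays at home may hear from several friends who went to different shops, and firms must compete for her.

\citet{aj} build a model of sequential search on this idea.\footnote{Our references to their statements follow the 2021 version, arXiv:2109.15288.} Their main result, Theorem 1, concerns duopoly. It says that an equilibrium with trade exists if and only if the search cost $s$ is at most a threshold $\overline s\le v$, where $v$ is the consumers' valuation. It also says that as $s\to0$ prices converge to $v$ and the share of searching consumers converges to one, the latter in the equilibrium they select as stable. They restrict attention to two firms because, with more, the gains from searching and from free riding are hard to compare. Their discussion of the number of equilibria rests on a figure and a footnote.

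In this paper we solve the model for every number of firms $n\ge2$ and every degree distribution. The price distribution then has no closed form in general, but its quantile function does, and the symmetric equilibria with trade correspond to the roots of one scalar equation. This gives the exact existence threshold, which stays bounded away from zero as $n$ grows. It also shows that, in every equilibrium with trade, all prices lie within a multiple of $s$ of the monopoly price. We find the best constants in this estimate.

We next ask how costly search can be before no network sustains trade. The answer is an explicit function of the discount factor $\delta$, which replaces the bound $\overline s\le v$ by the optimal one. For $\delta$ up to about $0.751$ it equals $(1-\delta)v$ and is approached by dense networks. For larger $\delta$, a network in which some consumers have very many friends and the others have only one does better.

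On the number of equilibria, one would like there to be exactly two below the threshold, one stable and one unstable. We prove this for small $s$ when the mean degree is finite. For every $s$ and every network, we also prove that at most one equilibrium has a searching share of $(1+\delta)/2$ or more. The unrestricted statement is false. Networks with bounded degrees can have arbitrarily many stable equilibria, and with an infinite mean degree there can be stable equilibria in which almost nobody searches as $s\to0$.

Finally, we give two comparative statics results. Prices fall with the search cost in every stable equilibrium in which at least three quarters of consumers search, and this can fail for any lower cutoff, even in duopoly. For small search costs, an additional firm lowers the expected price in the equilibrium in which most consumers search.

The model and the stability criterion are those of \citet{aj}. Word of mouth with non-sequential search in duopoly is studied by \citet{galeotti} and \citet{atayev}, while \citet{clz} consider communication about quality. Our equal-profit construction is the usual one of \citet{varian} and \citet{bj}. \citet{stahl} combines it with sequential search and an exogenous share of shoppers, and finds that prices approach the monopoly level as firms multiply. \citet{jmw} make the first search costly in that setting. \citet{miegielsen} allows many firms and finds that entry lowers prices, but the information that consumers share is exogenous there. \citet{nermuth} show, also with exogenous information, that further comparisons by consumers who already compare raise the prices paid by poorly informed consumers. That effect enters our proofs as one term of a derivative.

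Section 2 describes the model. Section 3 contains the main results and Section 4 the comparative statics. Section 5 concludes. Proofs are in the appendix.

\section{The Model and Preliminary Results}

There are $n\ge2$ firms that sell a homogeneous good at zero cost and set nonnegative prices simultaneously. Each of a unit mass of consumers wants one unit and values it at $v>0$. A consumer has $k\ge1$ friends with probability $t(k)$, where $t(1)<1$. Degrees need not be bounded. We write $\tau(x)=\sum_k t(k)x^k$.

In period 1 each consumer chooses to be \emph{active} or \emph{passive}. She does not condition this choice on her degree, and her friends choose independently. An active consumer searches at least once, and then buys or leaves. Every search costs $s>0$ and reveals the price of a firm drawn uniformly from those whose price she does not know. Recall is free. Active consumers pass their quotes on to their friends. In period 2 a passive consumer reads the quotes she has received, may search herself, and buys or leaves. The period-2 payoffs of consumers and firms are discounted by $\delta\in(0,1)$.

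An \emph{equilibrium} is a symmetric perfect Bayesian equilibrium. All firms draw prices from the same distribution $F$, whose support has endpoints $\underline p$ and $\overline p$. All consumers use the same strategy and treat firms symmetrically, and they regard prices they have not learned as independent draws from $F$. We identify an equilibrium with the pair $(q,F)$, where $q$ is the share of active consumers. For $n=2$ this is the baseline model of \citet{aj}.

Define the reservation price $r$ by $E[(r-p)^+]=s$, and let $z$ be the minimum of $v$ and a consumer's best quote. While unsampled firms remain, she strictly prefers to search if $z>r$ and strictly prefers to stop if $z<r$ (\citealp{weitzman}).

There is always an equilibrium without trade, in which prices exceed $v$ and nobody searches. All other equilibria are reservation price equilibria of the following form.

\begin{lemma}\label{lem:rpe}
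In every equilibrium with trade, $0<q<1$, $F$ has no atoms, its support is an interval, and $\overline p=r=E[p]+s<v$.
\end{lemma}

\section{Active Markets}

By Lemma \ref{lem:rpe}, each active consumer visits one firm. Let $J$ be the number of different firms that a passive consumer hears about. By inclusion and exclusion,
\begin{equation}\label{eq:pi}
\pi_j:=\Pr(J=j)=\binom nj\sum_{i=0}^j(-1)^{j-i}\binom ji\,\tau\Big(1-q+\frac{qi}{n}\Big).
\end{equation}
Define
\[
\mu=\sum_{j\ge2}\pi_j,\qquad \lambda=\frac{q}{\delta(1-q)},\qquad c=\lambda+1-\mu,
\]
\[
A(y)=\sum_{j\ge2}j\pi_jy^{j-1},\qquad D(y)=c+A(y).
\]
Here $\mu$ is the probability that a passive consumer compares prices, and $c$ measures the demand that does not. All these quantities depend on $q$. Unless limits are shown, integrals run over $y\in[0,1]$. Note that $\int A=\mu$ and $A\le n\mu$.

Consider a firm that charges $p<r$, and put $y=1-F(p)$. It serves a share $1/n$ of the active consumers and of the passive consumers with $J\le1$. A passive consumer with $J=j\ge2$ knows its price with probability $j/n$, and then buys from it with probability $y^{j-1}$. Its profit is therefore $\delta(1-q)\,pD(y)/n$. Profit is constant on the support if and only if the price with $1-F(p)=y$ is
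\begin{equation}\label{eq:price}
p(y)=\frac{rc}{D(y)},\qquad\text{that is,}\qquad r-p(y)=r\,\frac{A(y)}{D(y)}.
\end{equation}

Two averages of this discount matter to consumers:
\begin{equation}\label{eq:sigmaW}
\sigma=\int\frac AD,\qquad W=\int(\pi_1+A)\frac AD=\mu-(\lambda+\pi_0)\sigma .
\end{equation}
The condition $r=E[p]+s$ becomes $s=r\sigma$, and an active consumer obtains $v-r$. A passive consumer without quotes searches and also obtains $v-r$, one period later. For the lowest of $j\ge1$ quotes, $y$ has density $jy^{j-1}$. Hence the payoff of being passive is $\delta(v-r+rW)$, and consumers are indifferent if and only if
\begin{equation}\label{eq:indiff}
(1-\delta)(v-r)=\delta rW,\qquad\text{that is,}\qquad r=\frac{(1-\delta)v}{1-\delta+\delta W}.
\end{equation}
Together with $s=r\sigma$, this gives
\begin{equation}\label{eq:S}
\frac sv=S(q):=\frac{(1-\delta)\,\sigma(q)}{1-\delta+\delta W(q)}.
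\end{equation}

If prices and $r$ adjust to a given share $q$, the gain from being active has the sign of $S(q)-s/v$. Following \citet{aj}, we therefore call an equilibrium \emph{stable} if $S$ is strictly decreasing near its $q$.

Two constants describe cheap search. Let $J_n$ and $J_n'$ be independent copies of $J$ at $q=1$, and put
\begin{equation}\label{eq:kappa}
\mu_n=1-n\tau(1/n),\qquad
\kappa_n=1+\frac1{\mu_n}E\left[\frac{(J_n-1)(J_n'-1)}{J_n+J_n'-1}\right].
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<\delta<1$ and $t(1)<1$, and put $\overline s=v\max_{0<q<1}S(q)$.
\begin{enumerate}
\item[(i)] An equilibrium with trade exists if and only if $s\le\overline s$. These equilibria correspond one to one, through \eqref{eq:price} and \eqref{eq:indiff}, to the roots of \eqref{eq:S} in $(0,1)$. There are finitely many, and at least two if $s<\overline s$. For given $t$ and $\delta$, the threshold $\overline s$ is bounded away from zero uniformly in $n$.
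\item[(ii)] In every equilibrium with trade,
\[
0<v-\overline p<\frac{\delta}{1-\delta}\,\frac{n^2}{2n-1}\,s
\qquad\text{and}\qquad 0<\overline p-\underline p<ns .
\]
For each $n$ and $\delta$, no smaller constants are valid for all $t$ and $s$.
\item[(iii)] For every $s$, at most one equilibrium has $q\ge(1+\delta)/2$. This equilibrium is stable and exists for all small $s$. As $s\to0$ it satisfies
\[
1-q\sim\frac{s}{\delta\mu_nv},\qquad v-r\sim\frac{\delta}{1-\delta}\,\kappa_ns .
\]
\item[(iv)] If $E[k]<\infty$, there are exactly two equilibria with trade for all small $s$. One is the equilibrium in (iii). The other is unstable, and its $q$ tends to $0$ as $s\to0$.
\end{enumerate}
\end{theorem}

For $n=2$ we have $A(y)=2\mu y$, and \eqref{eq:price} is the price distribution of \citet{aj} with $\eta=c/(2\mu)$. Theorem \ref{thm:main} thus contains their theorem. Part (ii) shows that the monopoly limit needs no equilibrium selection and is uniform over networks. The reason is that the advantage of a waiting consumer is at most a multiple of $s$. Waiting costs her a fraction $1-\delta$ of her surplus, so she is indifferent only if that surplus is itself of order $s$.

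How large can the threshold be? For $\eta>0$ let $\phi(\eta)=1-\eta\ln(1+1/\eta)$, and define
\[
\Gamma(\delta)=\sup_{\eta>0}\frac{(1-\delta)(1+2\eta)\phi(\eta)}{1+2\eta\big(1-\delta-\delta\phi(\eta)\big)},
\qquad
\delta^*=\inf_{\eta>0}\frac{(1+2\eta)(1-\phi(\eta))}{2\eta(1+\phi(\eta))}.
\]
Numerically, $\delta^*\approx0.751$.

\begin{theorem}\label{thm:bound}
For every $n$ and $t$ we have $\overline s<\Gamma(\delta)v$. The bound is optimal: for $n=2$, the supremum of $\overline s$ over $t$ equals $\Gamma(\delta)v$. Moreover, $\Gamma(\delta)=1-\delta$ if and only if $\delta\le\delta^*$, and in that case the bound is optimal for each $n$. As $\delta\to1$, $\Gamma(\delta)\sim\frac14\sqrt{3(1-\delta)}$.
\end{theorem}

In a dense network a passive consumer almost surely saves the whole search cost, so nobody searches unless $s$ is below $(1-\delta)v$. When $\delta$ is large this free riding is the main obstacle to trade. It is then better that most consumers learn little by waiting, while a well-connected minority compares prices.

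The next result shows that both conditions in Theorem \ref{thm:main}(iv) are needed.

\begin{proposition}\label{prop:many}
Fix $n\ge2$ and $0<\delta<1$.
\begin{enumerate}
\item[(i)] For every $m$ there are a distribution $t$ with finite support and an open interval of search costs for which there are at least $2m$ equilibria with trade, at least $m$ of them stable.
\item[(ii)] There are a distribution $t$ with $E[k^\alpha]<\infty$ for all $\alpha<1$ and search costs $s_i\to0$ such that each $s_i$ admits at least four equilibria with trade. One of them is stable and has $q_i\to0$.
\end{enumerate}
\end{proposition}

Consumers with $k$ friends begin to compare prices when $q$ reaches the order of $1/k$. Each widely separated degree class can therefore add a hump to $S$. A finite mean degree rules out humps arbitrarily close to $q=0$.

\section{Comparative Statics}

We begin with the search cost. In a stable equilibrium $q$ falls when $s$ rises. \citet[Section 4]{aj} argue that the expected price then falls too, also beyond small search costs. But $r=s/\sigma$ depends on $s$ directly as well as through $q$, and the conclusion needs a qualification.

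\begin{proposition}\label{prop:s}
In every stable equilibrium with $q\ge3/4$, a small increase in $s$ lowers every quantile of the price distribution. The constant is optimal: for every $n\ge2$ and $q_0\in(2/3,3/4)$ there are $t$, $\delta$ and $s$ with a stable equilibrium at $q=q_0$ in which $E[p]$ is increasing in $s$.
\end{proposition}

We turn to the number of firms. With more firms, two friends are less likely to report the same price, which strengthens competition. On the other hand, a firm is less likely to be the cheapest of those compared, which makes its captive consumers more attractive. When search is cheap, the net effect is the same for every network.

\begin{proposition}\label{prop:n}
Both $\mu_n$ and $\kappa_n$ are strictly increasing in $n$. Hence, for each $n$ and all small $s$, a move from $n$ to $n+1$ firms raises $q$, lowers $r$ and $E[p]=r-s$, and raises the consumers' payoff $v-r$ in the equilibrium of Theorem \ref{thm:main}(iii).
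\end{proposition}

Entry makes the quotes of friends more useful. Consumers remain willing to search only if the surplus from buying at once rises to match.

\section{Conclusion}

Word of mouth overcomes the Diamond paradox with any number of firms. Cheap search leads to nearly monopolistic prices in every equilibrium with trade, and to a unique stable one if the mean degree is finite. For larger search costs, no bound on the number of equilibria holds for all networks.

Some questions remain open. We have not treated asymmetric equilibria, or the versions of the model with many periods or with consumers who know their degree. For fixed $n\ge3$ and $\delta>\delta^*$, we have not shown that the bound in Theorem \ref{thm:bound} is the best one. The effect of entry is established only for small search costs.

\section{Appendix: Proofs}

\subsection*{Proof of Lemma \ref{lem:rpe}}

Trade requires that a positive mass of consumers search without holding a quote, so $r\le v$. A firm that charges $p\in(0,r)$ sells to those of them who visit it first. Equilibrium profit is therefore positive, and $\overline p\le v$.

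\emph{No price exceeds $r$.} Suppose $\overline p>r$. A consumer buys at $p>r$ only after learning all $n$ prices, so profit at such a price is at most $p(1-F(p-))^{n-1}$. Since profit is positive, $F$ has an atom at $\overline p$. A firm charging $\overline p$ sells only if all its rivals charge $\overline p$. In that event every consumer who obtains a quote learns all prices, and the firm serves at most a share $1/n$ of them. A slightly lower price above $r$ leaves this set of consumers unchanged and wins all of them, a contradiction. So $\overline p\le r$, and hence $r=E[p]+s$.

\emph{The share $q$ is interior.} If $q\in\{0,1\}$, no passive consumer receives a quote. A consumer visits a firm only if she holds no quote below $r$. A firm with $p<r$ then sells to all its visitors, whose number does not depend on $p$. Profit is strictly increasing on $[0,r)$, which contradicts $E[p]<r$.

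\emph{There are no atoms.} Let $p_0\le r$ be an atom, so that $p_0>0$, and let firm $i$ deviate from $p_0$ to $p<p_0$. Fix the rivals' prices, the network and all random choices of consumers. A consumer behaves as before until she learns $i$'s price, and after learning $p$ she stops searching. So everyone who learned $i$'s price still does, and she knows a subset of the rival quotes that she knew before. The firm thus loses no customer. When all rivals charge $p_0$, it now wins everyone who knows its price. It did not do so before: as $0<q<1$ and $t(1)<1$, a positive mass of consumers hold two quotes, and they treat firms symmetrically. The gain in demand is bounded away from zero as $p\uparrow p_0$, a contradiction.

Prices are therefore below $r$ almost surely, and active consumers search once and obtain $v-r$. Passive consumers have a positive payoff, so indifference gives $r<v$. Finally, demand at $p<r$ depends on $p$ only through $F(p)$. This rules out gaps in the support, and it rules out $\overline p<r$. \qed

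\subsection*{Derivatives with respect to $q$}

Dots denote derivatives with respect to $q$. By \eqref{eq:pi}, all our functions of $q$ are real analytic on $(0,1)$, and the $\pi_j$ are continuous on $[0,1]$. Put
\[
\nu_j=\frac{d}{dq}\Pr(J\ge j),\qquad N(y)=\sum_{j\ge2}\nu_jy^{j-1},\qquad I=\int\frac{A}{D^2}.
\]
We have $\pi_0=\tau(1-q)$, $\mu=1-n\tau(1-q+q/n)+(n-1)\tau(1-q)$ and $E[J]=n(1-\tau(1-q/n))$. Hence $\dot\pi_0=-\nu_1$, $\dot\mu=\nu_2$, $\dot c=\dot\lambda-\nu_2$, and
\begin{equation}\label{eq:nu2}
\sum_{j\ge1}\nu_j=\tau'(1-q/n),\qquad
\frac q2\,\tau''(1-q)\le\nu_2\le q\,\tau''(1-q/2).
\end{equation}
The last bounds follow from $\nu_2=(n-1)\int_0^{q/n}\tau''(1-q+u)\,du$. Also, $q\dot\lambda=\lambda/(1-q)$.

\begin{lemma}\label{lem:der}
For all $j\ge1$ we have $0\le q\nu_j\le j\pi_j$. Moreover,
\begin{equation}\label{eq:sdot}
\dot\sigma=-\dot\lambda I+\nu_2\int\frac1D-R,\qquad\text{where}\qquad
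\nu_2c\int\frac{1-2y}{D^2}\le R\le\frac1q\int\frac{A^2}{D^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:sdot2}
-\dot\sigma\ge\dot\lambda I-\nu_2\Big(I+c\int\frac{2y}{D^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a consumer's degree and the firm that each of her friends would visit. The event $\{J\ge j\}$ is increasing in the set of active friends. By the formula of \citet{russo}, $q$ times the derivative of its probability is the expected number of active friends whose removal would destroy the event. There is no such friend unless $J=j$. In that case there are at most $j$, because each must be the only visitor of her firm. Averaging gives $0\le q\nu_j\le j\pi_j$. (The power series in \eqref{eq:pi} may be differentiated term by term.) Thus $\nu_2y\le N\le A/q$.

From $\dot\pi_j=\nu_j-\nu_{j+1}$ we obtain
\begin{equation}\label{eq:Adot}
\dot A=\nu_2-\big((1-y)N\big)',\qquad \dot\sigma=c\int\frac{\dot A}{D^2}-\dot c\,I .
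\end{equation}
Integration by parts gives the identity in \eqref{eq:sdot}, with $R=2c\int(1-y)NA'/D^3$. The bound $N\le A/q$ gives
\[
qR\le\int(1-y)\big((A/D)^2\big)'=\int A^2/D^2 .
\]
The bound $N\ge\nu_2y$ gives
\[
R\ge\nu_2c\int y(1-y)(-D^{-2})'=\nu_2c\int(1-2y)/D^2 .
\]
Inequality \eqref{eq:sdot2} follows because $\int1/D=I+c\int1/D^2$.
\end{proof}

It is convenient to work with $\Phi=(1-\delta)/S$. By \eqref{eq:sigmaW},
\begin{align}
\Phi&=\frac{1-\delta+\delta\mu}{\sigma}-\delta(\lambda+\pi_0),\label{eq:Phi}\\
\dot\Phi&=-(1-\delta+\delta\mu)\frac{\dot\sigma}{\sigma^2}+\frac{\delta\nu_2}{\sigma}-\delta\dot\lambda+\delta\nu_1 .\label{eq:Phidot}
\end{align}
We will also use
\begin{equation}\label{eq:basic}
\frac{\mu}{c+n\mu}\le\sigma\le\frac{\mu}{c+\mu},\qquad \sigma^2\le\mu I .
\end{equation}
These follow from $A\le n\mu$, Jensen's inequality and the Cauchy--Schwarz inequality, respectively.

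\subsection*{Proof of Theorem \ref{thm:main}}

\emph{Part (i).} Section 3 shows that every equilibrium with trade satisfies \eqref{eq:price}, \eqref{eq:indiff} and \eqref{eq:S}. Conversely, let $q$ solve \eqref{eq:S}, and define $r$ by \eqref{eq:indiff} and $F$ by \eqref{eq:price}. Since $W>0$, we have $r<v$. Since $r\sigma=s$, the number $r$ is the reservation price for $F$. Let consumers stop if and only if they hold a quote of at most $r$ or know all prices. This is optimal, and they are indifferent between being active and passive. Firms earn the same profit on $[\underline p,r]$ and less below $\underline p$. They earn nothing above $r$, because anyone who sees such a price obtains a lower one. So $(q,F)$ is an equilibrium.

We have $0<S<\sigma<\mu/c$. As $q\to0$, $\mu\to0$ and $c\to1$. As $q\to1$, $c\to\infty$. So $S$ tends to zero at both ends, attains its maximum, and takes every smaller positive value at least twice. Being analytic, it takes each value finitely often.

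For the uniform bound, fix $k\ge2$ with $t(k)>0$ and take $q=1/2$. Then $\Pr(2\le J\le k)\ge t(k)q^2(1-1/n)\ge t(k)/8$. Hence $A(y)\ge t(k)y^{k-1}/4$, while $c\le1+1/\delta$. This bounds $\sigma(1/2)$ away from zero independently of $n$. Finally, $W\le\pi_1+\mu\le1$, so $S\ge(1-\delta)\sigma$.

\medskip
\emph{Part (ii).} By \eqref{eq:indiff} and $s=r\sigma$,
\begin{equation}\label{eq:gap}
v-r=\frac{\delta s}{1-\delta}\,\frac W\sigma,\qquad
\frac W\sigma=\pi_1+\frac{\int A^2/D}{\int A/D}.
\end{equation}
Under the probability density $A/\mu$, the variables $A$ and $1/D$ have strictly negative covariance. Also, $A^2\le\mu\sum_{j\ge2}\pi_jj^2y^{2j-2}$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{eq:Wbound}
\frac W\sigma<\pi_1+\frac{\int A^2}{\mu}\le\sum_{j\ge1}\pi_j\frac{j^2}{2j-1}\le\frac{n^2}{2n-1}.
\end{equation}
Since $\sigma>\mu/D(1)$, we also have
\[
\frac{r-\underline p}{s}=\frac{A(1)}{D(1)\,\sigma}<\frac{A(1)}\mu\le n .
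\]

For sharpness, note that every $q\in(0,1)$ is an equilibrium for $s=vS(q)$. As $q\to1$, $D/\lambda\to1$ uniformly in $y$. So $W/\sigma\to\pi_1+\int A^2/\mu$ and $(r-\underline p)/s\to A(1)/\mu$, where the limits are evaluated at $q=1$. If $t(k)=1$ and $k\to\infty$, then $\pi_n\to1$, and these limits tend to $n^2/(2n-1)$ and $n$.

\medskip
\emph{Part (iii).} We show that $\dot\Phi>0$ for $q\ge(1+\delta)/2$. Since $t(1)<1$, both $\pi_2$ and $\nu_2$ are positive. Put
\[
\theta=\nu_2/\pi_2\in(0,2/q],\qquad T=\mu-\pi_2\in[0,1),\qquad X=\dot\lambda-\theta(c+\pi_2).
\]
As $2\pi_2y\le A$, inequality \eqref{eq:sdot2} gives $-\dot\sigma\ge IX$.

The condition on $q$ implies $(1-\delta)\dot\lambda\ge2\lambda/q\ge\theta\lambda$ and $\delta\lambda=q/(1-q)>1$. Since $c+\pi_2=\lambda+1-T$, it follows that
\[
(1-\delta)X\ge\theta\big[\delta\lambda-(1-\delta)(1-T)\big]>0 .
\]
Now use \eqref{eq:Phidot}, \eqref{eq:basic}, $\nu_1\ge0$ and $c\le\lambda+1-T$:
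\begin{align*}
\mu\dot\Phi&\ge(1-\delta+\delta\mu)X+\delta\theta\pi_2(c+\mu)-\delta\mu\dot\lambda\\
&=(1-\delta)X-\delta\theta cT\\
&\ge\theta(1-T)\big[\delta\lambda-(1-\delta)-\delta T\big]>0 .
\end{align*}
So $\dot S<0$ on $[(1+\delta)/2,1)$. Since $S\to0$ at $1$, this proves uniqueness, stability and existence for small $s$, with $q\to1$ as $s\to0$.

As $q\to1$ we have $W\to0$ and $S\sim\sigma\sim\mu_n/\lambda\sim\delta\mu_n(1-q)$, which gives the first expansion. At $q=1$ we have $\pi_1=1-\mu_n$ and
\[
\int A^2=\sum_{i,j\ge2}\pi_i\pi_j\frac{ij}{i+j-1}=\mu_n^2+\sum_{i,j\ge2}\pi_i\pi_j\frac{(i-1)(j-1)}{i+j-1}.
\]
Hence $W/\sigma\to\kappa_n$, and \eqref{eq:gap} gives the second expansion.

\medskip
\emph{Part (iv).} Let $q\to0$. Then $c\to1$, $c/D^2=1/c+O(\mu)$ uniformly in $y$, and $\sigma\sim I\sim\mu$. By \eqref{eq:nu2}, $\int|\dot A|\le2\sum_j\nu_j\le2E[k]$, and $\dot c$ and $\nu_1$ are bounded. Since $\int\dot A=\nu_2$, equation \eqref{eq:Adot} gives
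\[
\dot\sigma=\nu_2/c+O(\mu).
\]
Comparing prices requires two active friends. So $\mu\le1-\tau(1-q)-q\tau'(1-q)$, which is $o(q)$ because $\tau'(1)<\infty$. On the other hand, $\nu_2\ge q\tau''(1/2)/2$ for $q\le1/2$. Thus $\dot\sigma\sim\nu_2$, and \eqref{eq:Phidot} yields
\[
\dot\Phi=-(1-\delta+o(1))\frac{\nu_2}{\mu^2}+O(1)\longrightarrow-\infty .
\]
Therefore $S$ is strictly increasing on some interval $(0,q_1]$. It is strictly decreasing on $[(1+\delta)/2,1)$ and bounded away from zero in between. For small $s$, equation \eqref{eq:S} has one root in each outer interval and no other root. \qed

\subsection*{Proof of Theorem \ref{thm:bound}}

Put $\eta=c/(2\mu)$, and note that $\phi(\eta)=\int2\mu y/(c+2\mu y)$. We first show that $\sigma\le\phi(\eta)$. Let $H(y)=\sum_{j\ge2}\pi_j(y^j-y^2)$. Then $H\le0$, $H(0)=H(1)=0$ and $H'=A-2\mu y$. By concavity of $x\mapsto x/(c+x)$ and integration by parts,
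\[
\sigma-\phi(\eta)\le\int\frac{c\,H'}{(c+2\mu y)^2}=\int\frac{4\mu c\,H}{(c+2\mu y)^3}\le0 .
\]
Next, $\lambda+\pi_0\le c=2\mu\eta$ and $\mu(1+2\eta)=1+\lambda>1$. Jensen's inequality gives $1/\phi\ge1+2\eta$. So by \eqref{eq:Phi},
\[
\Phi\ge\frac{1-\delta}{\phi}+\delta\mu\Big(\frac1\phi-2\eta\Big)>
\Psi(\eta):=\frac{1-\delta}{\phi}+\frac{\delta}{1+2\eta}\Big(\frac1\phi-2\eta\Big).
\]
The fraction in the definition of $\Gamma$ is $(1-\delta)/\Psi(\eta)$. As the maximum of $S$ is attained, $\overline s<\Gamma(\delta)v$.

For optimality let $n=2$, fix $\eta>0$, and put $\varepsilon=1/(1+2\eta)$. Take $t(L)=\varepsilon$ and $t(1)=1-\varepsilon$. Let first $L\to\infty$ and then $q\to0$. Then $\mu\to\varepsilon$, $\pi_0\to1-\varepsilon$, $\lambda\to0$ and $\sigma\to\phi(\eta)$, so $\Phi\to\Psi(\eta)$.

For arbitrary $n$, take $t(L)=1$ and the same limits. Then $A\to ny^{n-1}$, $\mu\to1$, $c\to0$ and $\sigma\to1$, so $S\to1-\delta$. The supremum of $\overline s$ is thus at least $(1-\delta)v$ for each $n$. Since $\Psi(0+)=1$, we have $\Gamma(\delta)=1-\delta$ if and only if $\Psi\ge1$ everywhere. This reads $(1+2\eta)(1-\phi)\ge2\delta\eta(1+\phi)$ for all $\eta$, that is, $\delta\le\delta^*$.

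Finally, $1/\phi-2\eta\to4/3$ as $\eta\to\infty$. For large $\eta$ and $\delta$ near one, this gives
\[
\Psi(\eta)=(1+o(1))\Big(2\eta(1-\delta)+\frac{2}{3\eta}\Big).
\]
The bracket has minimum $4\sqrt{(1-\delta)/3}$, attained at a point that tends to infinity as $\delta\to1$. Bounded values of $\eta$ are irrelevant because $\Psi\ge\delta/(1+2\eta)$. Hence $\Gamma(\delta)\sim\frac14\sqrt{3(1-\delta)}$. \qed

\subsection*{Proof of Proposition \ref{prop:many}}

Let $f_k(q)$ be the probability that a consumer with $k$ friends has $J\ge2$. Then $\mu=\sum_kt(k)f_k$, $f_1=0$ and
\[
1-n(1-q/2)^k\le f_k(q)\le\min\{1,k^2q^2\}.
\]

\emph{Part (i).} We construct points $a_0>b_1>a_1>\dots>b_m>a_m>0$ and a function $g=\sum_{i=1}^mw_if_{k_i}$, with $w_i>0$, such that $g<\lambda$ at every $a_i$ and $g>\lambda$ at every $b_i$.

Start from $g=0$ and $a_0=1/2$. At step $i$, choose $b_i<a_{i-1}$ so small that adding $w_i:=2\lambda(b_i)$ to $g$ would preserve the strict inequalities at $a_0,\dots,a_{i-1}$. Choose $k_i$ with $f_{k_i}(b_i)>1/2$, and add $w_if_{k_i}$ to $g$. Then $g(b_i)>\lambda(b_i)$, and all earlier inequalities persist. Since $g=O(q^2)$ and $\lambda\ge q$, there is $a_i<b_i$ with $g(a_i)<\lambda(a_i)$.

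For large $L$, the function $h=(f_L+g)/(1+\lambda)$ exceeds one at every $b_i$ and is below one at every $a_i$. Let $t$ put mass $\varepsilon$ on $L$, mass $\varepsilon w_i$ on each $k_i$, and the rest on $1$. Then $\mu=\varepsilon(f_L+g)$. By \eqref{eq:basic} and \eqref{eq:Wbound}, $S(q)/\varepsilon\to h(q)$ as $\varepsilon\to0$. So for small $\varepsilon$ and all $s$ near $\varepsilon v$, the function $S-s/v$ alternates in sign along our $2m+1$ points. It has at least $2m$ roots, and at $m$ or more of them it passes from positive to negative. By analyticity, $S$ is strictly decreasing near each of the latter.

\medskip
\emph{Part (ii).} Choose integers $k_1<k_2<\cdots$ inductively so that, with $M_i=\sum_{l<i}k_l^2$,
\[
\ln k_i\ge i(1+M_i)\qquad\text{and}\qquad t(k_i):=\frac{(\ln k_i)^3}{k_i}\le2^{-i}.
\]
Put the remaining mass on $1$. Since $k_i\ge e^i$, all moments of order $\alpha<1$ are finite.

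Let $q_i=(\ln k_i)^2/k_i$. Then $f_{k_i}(q_i)\to1$, so $\mu(q_i)\ge t(k_i)/2$ for large $i$. For large $i$ the function $k^2e^{-kq_i/2}$ is decreasing on $k\ge k_i$, and its value at $k_i$ tends to zero. Hence $\tau''(1-q_i/2)\le M_i+1$ for large $i$, and \eqref{eq:nu2} gives
\[
\frac{\nu_2(q_i)}{\mu(q_i)}\le\frac{2(M_i+1)}{\ln k_i}\le\frac2i .
\]
Along $q_i$ we have $c\to1$, $\sigma\sim I\sim\mu\to0$ and $\dot\lambda\to1/\delta$. So \eqref{eq:sdot2} gives $-\dot\sigma\ge(1/\delta+o(1))\mu$, and \eqref{eq:Phidot} gives $\dot\Phi(q_i)\to+\infty$.

For large $i$, therefore, $q_i$ is a stable equilibrium at $s_i=vS(q_i)$, and $s_i\to0$. The function $S-s_i/v$ is negative near $0$, positive just left of $q_i$, negative just right of $q_i$, positive at $1/2$ and negative near $1$. It has at least four roots. \qed

\subsection*{Proof of Proposition \ref{prop:s}}

Near a stable equilibrium $q$ is a decreasing function of $s$. By \eqref{eq:price} and \eqref{eq:indiff},
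\[
p(y)=\frac{(1-\delta)v}{(1-\delta+\delta W)\,(1+A(y)/c)} .
\]
It suffices to show that $W$ is strictly decreasing and $A(y)/c$ is nonincreasing in $q$ wherever
\begin{equation}\label{eq:34}
q\dot\lambda>3(\lambda+1).
\end{equation}
This is an open condition, and it holds for $q\ge3/4$ because then $q\dot\lambda\ge4\lambda$ and $\lambda>3$.

By \eqref{eq:Adot} and $N'\ge\nu_2$, we have $\dot A\le\nu_2y+N\le2A/q$. Also, $q\dot c\ge q\dot\lambda-2\mu>2c$. So $A(y)/c$ is nonincreasing.

For $W$, put $\ell=\lambda+\pi_0=c-\pi_1$ and
\[
U=\int\frac{\pi_1+A}{D}=1-\ell\int\frac1D,\qquad Q=\int\frac{(\pi_1+A)A}{D^2}=\sigma-\ell I .
\]
Differentiating $W=\mu-\ell\sigma$ and using \eqref{eq:sdot} gives
\[
\dot W=\nu_2U+\nu_1\sigma+\ell R-\dot\lambda Q .
\]
By Lemma \ref{lem:der},
\[
q(\nu_1\sigma+\ell R)\le\int\frac{A\,(\pi_1D+\ell A)}{D^2}=cQ .
\]
Both $(\pi_1+A)/D$ and $A/D$ are increasing in $y$, so $Q\ge U\sigma$. Jensen's inequality under the density $2y$ gives
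\[
\sigma\ge\int\frac{2\pi_2y}{c+2\pi_2y}\ge\frac{\pi_2}{c+4\pi_2/3}.
\]
Hence $q\nu_2U\le2\pi_2U\le(2c+8\pi_2/3)Q$. Since $\pi_2\le\mu$, we conclude from \eqref{eq:34} that
\[
q\dot W\le\big(3c+\tfrac83\pi_2-q\dot\lambda\big)Q\le\big(3(\lambda+1)-q\dot\lambda\big)Q<0 .
\]

For optimality take $t(2)=\varepsilon$ and $t(1)=1-\varepsilon$. Put $\beta=1-1/n$ and $u(q)=q^2/(1+\lambda)$. Then $\mu=\varepsilon\beta q^2$ and $\pi_1=q+O(\varepsilon)$. Up to terms of order $\varepsilon^2$,
\[
S=\sigma=\varepsilon\beta u,\qquad W=\varepsilon\beta qu,\qquad
\frac{E[p]}v=\frac{r(1-\sigma)}{v}=1-\varepsilon\beta\Big(u+\frac{\delta}{1-\delta}\,qu\Big).
\]
These expansions may be differentiated in $q$, because all the functions are analytic in $(q,\varepsilon)$. As $\delta\to1$, $u$ converges to $q^2(1-q)$, together with its derivative. At $q_0\in(2/3,3/4)$ the function $q^2(1-q)$ has negative derivative and $q^3(1-q)$ has positive derivative. Choose first $\delta$ near one and then $\varepsilon$ small. Both $S$ and $E[p]$ then have negative derivative at $q_0$. So $q_0$ is a stable equilibrium at $s=vS(q_0)$, and $E[p]$ is increasing in $s$ there. \qed

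\subsection*{Proof of Proposition \ref{prop:n}}

We have
\[
\mu_n=\sum_{k\ge2}t(k)(1-n^{1-k})=\frac{n-1}{n}\sum_{k\ge2}t(k)\sum_{l=0}^{k-2}n^{-l}.
\]
The first expression is strictly increasing in $n$. The second gives
\begin{equation}\label{eq:muratio}
\frac{\mu_{n+1}}{\mu_n}\le\frac{n^2}{n^2-1}.
\end{equation}

Let $G_n(y)=E[y^{J_n}]$ and $P_{n,b}(y)=\binom nby^b(1-y)^{n-b}$. Mark each firm independently with probability $y$. Then $G_n(y)$ is the probability that all friends visit marked firms, so $G_n=\sum_b\tau(b/n)P_{n,b}$ is the $n$th Bernstein polynomial of $\tau$. Write $[x_0,x_1,x_2]$ for the second divided difference of $\tau$. The identity of \citet{arama} for consecutive Bernstein polynomials states that
\[
G_n-G_{n+1}=\frac{y(1-y)}{n(n+1)}\sum_{b=0}^{n-1}\Big[\frac bn,\frac{b+1}{n+1},\frac{b+1}{n}\Big]P_{n-1,b}.
\]
Direct differentiation gives
\[
G_n''=\frac{2(n-1)}{n}\sum_{b=1}^{n-1}\Big[\frac{b-1}{n},\frac bn,\frac{b+1}{n}\Big]P_{n-2,b-1}.
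\]
Since $\tau$ has nonnegative coefficients, its divided differences are nonnegative and nondecreasing in each node. Also, $P_{n-1,b}\ge yP_{n-2,b-1}$ for $1\le b\le n-1$. Comparing the two sums term by term, we obtain
\begin{equation}\label{eq:bern}
G_n-G_{n+1}\ge\gamma\,y^2(1-y)\,G_n'',\qquad\gamma=\frac1{2(n^2-1)} .
\end{equation}

Let $K(i,j)=(i-1)(j-1)/(i+j-1)$. For $j\ge2$ and $i\ge1$,
\[
K(i,j)=j(j-1)\int y^{j-2}(y-y^i),
\]
\[
j(j-1)\int y^j(1-y)(y^i)''=\frac{ij}{i+j}\,K(i,j)\ge K(i,j).
\]
The last inequality holds because $ij\ge i+j$ for $i\ge2$, while $K(1,j)=0$. Multiply \eqref{eq:bern} by $j(j-1)y^{j-2}$ and integrate. This gives
\[
E[K(J_{n+1},j)]\ge(1+\gamma)\,E[K(J_n,j)],
\]
which is trivially true for $j=1$ as well. Apply this inequality to each argument of $K$ in turn:
\[
E[K(J_{n+1},J_{n+1}')]\ge(1+\gamma)^2E[K(J_n,J_n')]>\frac{n^2}{n^2-1}\,E[K(J_n,J_n')].
\]
With \eqref{eq:kappa} and \eqref{eq:muratio}, this proves $\kappa_{n+1}>\kappa_n$. The remaining claims follow from the expansions in Theorem \ref{thm:main}(iii). \qed

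\end{document}
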